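# How well can jumps be seen through volatility? Exact minimax rates for the jump measure, the activity index and gradual changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the jumps of a discretely observed Itô semimartingale can be recovered when the volatility is unknown and irregular. We find the minimax rates, with no logarithmic gap, for three problems: estimating the jump measure at a given jump size, estimating the jump activity index $\beta$, and locating the onset of a gradual change in the jumps. Under the assumptions of Aït-Sahalia and Jacod's central limit theorem, the optimal rate for $\beta$ is $n^{-\beta/(4+\beta)}$. This is polynomially faster than the known estimators for that class, and polynomially slower than the parametric benchmark $n^{-\beta/4}$. The lower bounds come from an exact identity: small bursts of volatility triggered by jumps reproduce the increments of a process with a different jump measure.

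## 1. Introduction

An Itô semimartingale $X$ with drift $b_t$, spot variance $\sigma_t^2$ and jump kernel $F_t(dz)$ is observed at times $0,\Delta,\dots,n\Delta=T$. Most methods for learning about $F$ treat $\sigma$ as a nuisance on which little is assumed. We ask what this costs.

### Best previous results

*Gradual changes.* Hoffmann, Vetter and Dette [5] ask how, and how well, gradual changes in $F$ can be detected. Suppose that in rescaled time $y=t/T$ the kernel leaves its initial value like $(y-\theta)_+^w$. They locate $\theta$ at any rate slower than $T^{-1/(2w+2)}$, using jumps above a fixed size. They require $T\to\infty$ and give no minimax lower bound. Hoffmann and Dette [4] allow jumps of all sizes, still with $T\to\infty$.

*Jump activity.* Let $T=1$ and $F_t(dz)\approx a_t^\pm|z|^{-1-\beta}dz$ near zero.

- Aït-Sahalia and Jacod [1] assume only that $b,\sigma,a^\pm$ are locally bounded. Their central limit theorem has rate $n^{-e}$ for any $e<\frac{\beta}{4+2\beta}\wedge\frac15$. This is about $n^{-\beta/10}$ with a tuning independent of $\beta$, which Jing, Kong, Liu and Mykland [7] improve to $n^{-\beta/8}$.
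- The Fisher information of a Brownian motion plus a stable process gives the benchmark $n^{-\beta/4}$, up to logarithms [2].
- The benchmark is nearly attained for Lévy processes (Reiß [10], Mies [8]). Bull [3] attains $n^{-\beta/4+\iota}$ for every $\iota>0$ when $\sigma$ is itself a semimartingale and the jump scales have comparable regularity.

To my knowledge, the optimal rate was unknown both in the setting of [1] and for rough volatility.

### What is new

1. With bounded volatility, the optimal relative accuracy for the jump measure at jump size $u$ is $\sqrt{u^\beta/T}+\Delta/u^2$. The second term looks like a discretisation bias, but no estimator can remove it (Theorem 1).
2. We find the minimax rate for $\beta$ for bounded and for rough volatility. Under a mean-square Hölder condition of order $H$, the benchmark exponent $\beta/4$ can be approached if and only if $H\ge1/2$ (Theorem 2).
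3. We find the minimax rate for locating a gradual change. If the change affects the small jumps, it can be located at a polynomial rate even when $T$ is fixed (Theorem 3).

The main new tool is Theorem 4. Jacod and Reiß [6] trade Gaussian variance against small jumps to obtain lower bounds for integrated volatility. The preprint [11] uses price-reactive volatility in lower bounds for volatility functionals. Our targets are instead functionals of the jump measure. Our estimators use smooth test functions, as in [7], and Bull's weights for combining time scales [3]. The exponent $1/(2w+1)$ below is familiar from regression [9].

## 2. Setting and results

Let $\Theta_t=(b_t,\sigma_t^2,F_t)$ be the predictable differential characteristics of $X$ for the truncation function $z1_{|z|\le1}$. Throughout, $\Delta$ is small and $1\le T\le\Delta^{-D}$ for a fixed $D$.

Fix $\beta\in(0,2)$, $H\in[0,1]$, $p\in[1,\infty]$, $\iota\in(0,1/2)$ and $L>0$. Constants $c,C$ depend only on fixed parameters and test functions, never on $\Delta$, $T$ or $u$. Lower bounds are asserted for all sufficiently large $L$. Put $q(z)=|z|^{-1-\beta}$.

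For a scale $u\in(0,1]$ and a signed measure $G$, define

$$[G]_u=\int\Big(1\wedge\frac{z^2}{u^2}\Big)|G|(dz),\qquad |(b,v,G)|_u=u\Big|b-\int_{u<|z|\le1}z\,G(dz)\Big|+|v|+u^\beta[G]_u .$$

Our regularity condition is

$$|\Theta_t|_u\le L,\qquad \big\|\,|\Theta_t-\Theta_s|_u\big\|_{L^p}\le 2L|t-s|^H. \tag{$A_u$}$$

The first part holds for all $u$, with a suitable $L$, if $b$ and $\sigma$ are bounded and $F_t\le Cq$. For $H=0$ the second part is automatic. Let $\mathcal K$ be the class of processes that satisfy $(A_u)$ for every $u$ and have a deterministic jump kernel, as in [5].

The key quantities are

$$\varepsilon=\frac{\Delta}{u^2},\qquad \lambda=\Delta u^{-\beta},\qquad \eta=\min\{1,\Delta^H\lambda^{-1/p}\},\qquad B(u)=\eta\varepsilon .$$

The function $B$ is continuous and strictly decreasing. For $H=0$ it equals $\Delta/u^2$.

A *test function* is a $C^\infty$ function $f$ supported in $\{1\le|x|\le\Lambda\}$ for some $\Lambda$. It may take values in a separable Hilbert space. Write $f_u=f(\cdot/u)$ and $G(f)=\int f\,dG$. Vector values allow nonparametric comparisons. For example, if $f(x)=\phi(x)(2^{-|k|}e^{i\pi kx/\Lambda})_{k\in\mathbb Z}$ with $\phi>0$ on $1<|x|<\Lambda$, then $G(f_u)$ determines $G$ on $u<|z|<\Lambda u$.

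### 2.1 The jump measure

**Theorem 1.** *Let $f$ be a test function with $q(f)\ne0$, and let $\Phi=u^\beta T^{-1}\int_0^TF_t(f_u)\,dt$. Uniformly in $u\in[\Delta^{1/2-\iota},1]$,*

$$\inf_{\hat\Phi}\sup_{X\in\mathcal K}E\|\hat\Phi-\Phi\|\asymp\sqrt{u^\beta/T}+B(u).$$

At a fixed scale, the rate $T^{-1/2}$ is therefore attainable if and only if $n\Delta^{3+2(H-1/p)_+}=O(1)$.

### 2.2 The activity index

Let $T=1$. Fix $\gamma\in(0,\infty]$ and put $\kappa=\kappa(\beta)=\gamma\wedge\beta/2$. Let $\mathcal S(\beta)$ be the class of processes with

$$F_t(dz)=(a_t^+1_{z>0}+a_t^-1_{z<0})|z|^{-1-\beta}dz+R_t(dz),$$

where all terms may be random and

- $|b_t|,\ \sigma_t^2,\ a_t^\pm\in[0,L]$;
- $[R_t]_r\le Lr^{\kappa-\beta}$ for $0<r\le1$;
- $\|V_t-V_s\|_{L^p}\le L|t-s|^H$ for $V=\sigma^2,a^+,a^-$.

For $H=0$ the last condition is void. The class then covers Assumptions 1 and 2 of [1] after localisation, and the conditions of their central limit theorem give $\kappa=\beta/2$.

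As in [1], $\beta$ can be estimated only where stable-like jumps are present. So put $E_L=\{\int_0^1(a_t^++a_t^-)dt\ge1/L\}$. Define

$$\alpha(\beta)=\max\Big\{\frac1{2+\kappa},\ \frac{1+H-1/p}{2+\kappa-\beta/p}\Big\},\qquad \delta_n(\beta)=n^{-\kappa\alpha(\beta)} .$$

Then $u=\Delta^{\alpha(\beta)}$ solves $u^\kappa=B(u)$, and the common value is $\delta_n(\beta)$.

**Theorem 2.** *Let $\mathcal B\subset(0,2)$ be a compact interval on which $H<\frac\kappa2+\frac{2-\beta}{2p}$, or equivalently $\alpha<\frac12$.*

*(a) There is an estimator $\hat\beta$ such that*

$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup_{\beta\in\mathcal B}\ \sup_{X\in\mathcal S(\beta)}P\big(|\hat\beta-\beta|>K\delta_n(\beta),\ E_L\big)=0 .$$

*(b) For each $\beta$ in the interior of $\mathcal B$ there is $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\hat\beta}\ \sup_{|\beta'-\beta|\le\delta_n(\beta)}\ \sup_{X\in\mathcal S(\beta')}P\big(|\hat\beta-\beta'|\ge c\,\delta_n(\beta),\ E_L\big)\ge\tfrac14 .$$

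*If $\kappa=\beta/2$, then (b) holds already for $X=\int\sigma\,dW+Z$, where $1\le\sigma^2\le2$ and $Z$ is a symmetric stable Lévy process.*

For $\kappa=\beta/2$ the minimax rate is $n^{-e}$, with $e$ as follows.

| Regularity of $\sigma^2$ and $a^\pm$ | Exponent $e$ |
|---|---|
| bounded only | $\dfrac{\beta}{4+\beta}$ |
| $H$-Hölder in mean square, $H<\frac12$ | $\max\Big\{\dfrac{\beta}{4+\beta},\dfrac{\beta(1+2H)}8\Big\}$ |
| $H$-Hölder paths, $H<\frac\beta4$ | $\dfrac{\beta(1+H)}{4+\beta}$ |

In the last two rows, $e\to\beta/4$ as $H$ approaches its threshold. The classes decrease in $H$, so exponents arbitrarily close to $\beta/4$ are attainable at and beyond the threshold.

### 2.3 Gradual changes

Fix $w>0$, $\ell>0$ and a test function $f$, and let $r_0\in(0,1/8]$. Suppose $F_t=g(t/T)$ is deterministic and $g(y)=g(0)$ for $y\le\theta$, where $\theta\in[\frac14,\frac34]$. We say that the change is *visible at scale $u$* if

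$$u^\beta\Big\|\int_\theta^{\theta+r}(g(y)-g(0))(f_u)\,dy\Big\|\ge\ell\,r^{w+1}\qquad(0\le r\le r_0). \tag{1}$$

This is the analogue, for smooth test functions, of the growth condition in [5]. The baseline $g(0)$ is unknown. Put

$$h(u)=\max\big\{(u^\beta/T)^{1/(2w+1)},\ B(u)^{1/w}\big\}.$$

**Theorem 3.** *(a) Let $u\in[\Delta^{1/2-\iota},1]$. There is an estimator $\hat\theta\in[0,1]$ with the following property. If (1) holds and $(A_u)$ holds on $[0,(\theta+r_0)T]$, then for all $K>0$,*

$$P\big(|\hat\theta-\theta|>Kh(u)\big)\le CK^{-w}+Ch(u)^wr_0^{-w-1},$$

*where $C$ does not depend on $r_0$.*

*(b) Let $w\ge H$, $\ell\le\|q(f)\|/(w+1)$ and $u_0\in[0,1]$. Suppose the minimum $h^*$ of $h$ over the scales $u\ge u_0$ is attained at a scale that is at least $\Delta^{1/2-\iota}$. Then every estimator satisfies $P(|\hat\theta-\theta|\ge ch^*)\ge1/4$ for some $X\in\mathcal K$ whose change is visible at all scales $u\ge u_0$.*

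So for fixed $r_0$ the minimax rate is $h^*$. For bounded volatility ($H=0$) it is

$$T^{-\frac1{2w+1}}\vee\Delta^{\frac1w}\qquad\text{if }u_0>0\text{ is fixed},$$

$$\big(\Delta^{\beta/2}/T\big)^{\frac1{2w+1+w\beta/2}}\vee\Delta^{\frac1w}\qquad\text{if }u_0=0 .$$

In both cases the condition on the minimiser holds for small $\iota$. The simulation model of [5] has $\beta=1/2$ and $u_0=0$. For a linear change, their rate is about $T^{-1/4}$, while ours is $(\Delta^{1/13}T^{-4/13})\vee\Delta$.

## 3. Volatility can imitate jumps

Write $\mathrm{TV}$ for the total variation distance between the laws of two observed samples.

**Theorem 4.** *For each integer $J\ge1$ there are constants $c_0\in(0,\frac14]$ and $C$, depending only on $\beta$ and $J$, with the following property. Let $\eta,\lambda\in(0,1]$ be arbitrary. Let $F^0_t,F^1_t\ge q/4$ be deterministic even Lévy densities, jointly measurable in $(t,z)$, with $\sup_t[F_t^j]_1<\infty$. Suppose $\rho_t=F_t^1-F_t^0$ satisfies*

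$$|\rho_t(z)|\le c_0\Big(1\wedge\frac{\eta\Delta}{z^2}\Big)q(z),\qquad \int z^2|\rho_t(z)|\,dz\le\eta\lambda . \tag{2}$$

*Then there are Itô semimartingales $X^0,X^1$ with zero drift and jump kernels $F^0,F^1$ such that $\mathrm{TV}\le Cn\lambda^J$. Both have*

$$1\le\sigma_t^2\le2,\qquad \|\sigma_t^2-\sigma_s^2\|_{L^p}\le C\eta\lambda^{1/p}\Big(1\wedge\frac{|t-s|}{\Delta}\Big). \tag{3}$$

No smoothness of $\rho$ is needed. The idea is that selected jumps trigger a later burst of variance. In the observed increment, such a jump appears blurred by a Gaussian. We choose the triggering jumps so that the blurring cancels $\rho$ exactly.

**Proof.** We construct the processes independently on each sampling interval, and describe the construction on $[0,\Delta]$. Let $\rho=\Delta^{-1}\int_0^\Delta\rho_t\,dt$, which also satisfies (2).

*Step 1: dyadic pieces.* Put $v=\eta\Delta/(16J)$. For $k\in\mathbb Z$ put

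$$r_k=2^k\sqrt v,\qquad v_k=r_k^2\wedge v,\qquad \rho_k=\rho\,1_{\{r_k/2<|z|\le r_k\}},\qquad M_k=\int|\rho_k| .$$

By (2),

$$\sup|\rho_k|\le Cc_0\,v_kr_k^{-3-\beta},\qquad M_k\le Cc_0\,v_kr_k^{-2-\beta}. \tag{4}$$

Let $\bar\rho_k$ be the measure $\rho_k(z)dz$ minus an atom of mass $\int\rho_k$ at zero. It is even and has total mass zero. Hence the function $P_k(x)=\frac12\int|x-z|\,\bar\rho_k(dz)$ satisfies

$$P_k''=\bar\rho_k,\qquad |P_k(x)|\le Cr_kM_k1_{|x|\le r_k}.$$

*Step 2: solving for the triggers.* Consider the function

$$\hat\Gamma(\omega)=\frac1{e^{\omega^2/2}-1}-\frac2{\omega^2}.$$

Its singularity at zero is removable, and its poles have $|\operatorname{Im}\omega|\ge\sqrt{2\pi}$. On the strip $|\operatorname{Im}\omega|\le1$ it is $O((1+|\omega|)^{-2})$. Shifting the contour shows that it is the Fourier transform of a real even function with $|\Gamma(x)|\le Ce^{-|x|}$.

Put $\Gamma_k(x)=v_k^{-1/2}\Gamma(x/\sqrt{v_k})$, and define the finite even signed measure

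$$\nu_k=\frac2{v_k}P_k-\bar\rho_k-\Gamma_k*\bar\rho_k .$$

Since $\hat P_k=-\hat{\bar\rho}_k/\omega^2$, we obtain the exact identity

$$\big(e^{-v_k\omega^2/2}-1\big)\hat\nu_k(\omega)=\hat{\bar\rho}_k(\omega)=\int(\cos\omega z-1)\rho_k(z)\,dz . \tag{5}$$

Because $\sqrt{v_k}\le r_k$, we have $|\Gamma_k*\bar\rho_k|(x)\le Cv_k^{-1/2}M_ke^{-|x|/r_k}$. Together with (4), this shows that away from its atom at zero, $\nu_k$ has a density bounded by $Cc_0r_k^{-1-\beta}e^{-|x|/r_k}$. Summing over $k$ and choosing $c_0$ small gives

$$\sum_k|\nu_k(x)|\le Cc_0\,q(x)\le q(x)/8\qquad(x\ne0). \tag{6}$$

The total variation of $\nu_k$, including the atom, is at most $Cr_k^2M_k/v_k$. Therefore

$$\sum_kv_k|\nu_k|(\mathbb R)\le C\int z^2|\rho|\le C\eta\lambda . \tag{7}$$

*Step 3: the processes.* Let $\nu_k^0$ and $\nu_k^1$ be the positive and negative parts of $\nu_k$. For $j\in\{0,1\}$ take three independent objects:

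- a Brownian motion $W$;
- a Poisson measure of *triggers* $(t,z,k)\in(0,\Delta/2]\times\mathbb R\times\mathbb Z$, with intensity $2\,dt\,\nu_k^j(dz)$;
- a Poisson measure of ordinary points $(t,z)$, $z\ne0$, with density $F_t^j(z)-2\cdot1_{t\le\Delta/2}\sum_k\nu_k^j(z)$.

The last density is nonnegative by (6). The points of both kinds with $z\ne0$ form a Poisson measure with intensity $F_t^j(z)\,dz\,dt$. They define the symmetric jump part of $X^j$. Triggers with $z=0$ cause no jump.

Let $V$ be the sum of $v_k$ over all triggers. It is known at time $\Delta/2$. By (7), $EV/v\le C\lambda$. Each summand of $V/v$ is at most one, so

$$Ee^{aV/v}\le\exp\{(e^a-1)EV/v\}\qquad(a\ge0).$$

Taking $e^a=1/\lambda$ yields

$$P(V>Jv)\le C\lambda^J. \tag{8}$$

The tent function $\psi(y)=(4-16|y-\frac34|)_+$ is supported in $[\frac12,1]$ and has integral one. Set

$$\sigma_t^2=1+\Delta^{-1}(V\wedge Jv)\,\psi(t/\Delta),$$

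and let $X^j$ be $\int\sigma\,dW$ plus the jump part. The process $\sigma$ is continuous and adapted.

Put $U=(V\wedge Jv)/(Jv)\in[0,1]$, so that $EU\le C\lambda$. Then $\sigma^2-1$ vanishes at grid points, lies in $[0,\eta U/4]$, and has Lipschitz constant $\eta U/\Delta$. If $U,U'$ belong to the sampling intervals containing $t$ and $s$, it follows that

$$|\sigma_t^2-\sigma_s^2|\le\eta\,(U\vee U')\,(1\wedge|t-s|/\Delta).$$

This proves (3).

*Step 4: the increments have the same law.* Given the Poisson measures, the increment of $X^j$ is its jump part plus a centred Gaussian variable of variance $\Delta+V\wedge Jv$. By (8), replacing $V\wedge Jv$ by $V$ changes its law by at most $C\lambda^J$ in total variation. After this replacement, the exponential formula for Poisson measures gives the log-characteristic function

$$-\frac{\Delta\omega^2}2+\int_0^\Delta\!\!\int(\cos\omega z-1)F_t^j(z)\,dz\,dt+\Delta\sum_k\big(e^{-v_k\omega^2/2}-1\big)\hat\nu_k^j(\omega).$$

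The series converges absolutely by (7). By (5), this expression is the same for $j=0$ and $j=1$. Summing the replacement errors over the $n$ independent increments completes the proof. ∎

From now on, $\eta$ and $\lambda$ again denote the functions of $u$ defined in Section 2.

**Corollary 5.** *Let $u\in[\sqrt\Delta,1]$, and fix $J$ with $J(1-\beta/2)>D+1$. Let $q\le F_t^0\le2q$ and $F_t^1=F_t^0+\rho_t+\rho_t'$, where all terms are even and deterministic. Suppose that $\rho$ satisfies (2), and that $|\rho_t'|\le\frac12q\,1_{|z|>u}$. Then there are processes with these kernels, zero drift, $1\le\sigma^2\le2$ and $\|\sigma^2_t-\sigma^2_s\|_{L^p}\le C|t-s|^H$, such that*

$$\mathrm{TV}\le o(1)+\Big(\int_0^T\!\!\int\frac{\rho_t'(z)^2}{q(z)}\,dz\,dt\Big)^{1/2}.$$

**Proof.** Apply Theorem 4 to $F^0-q/2$ and $F^0-q/2+\rho$. We have $n\lambda^J\to0$, because $\lambda\le\Delta^{1-\beta/2}$. The Hölder bound follows from (3) and $\eta\lambda^{1/p}\le\Delta^H$.

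Now add independent symmetric pure-jump processes with kernels $q/2$ and $q/2+\rho'$. The Kullback–Leibler divergence between their Poisson measures is at most $2\iint\rho'^2/q$. Pinsker's inequality gives the claim. ∎

Since $B(u)\le1$, $u^2B(u)=\eta\Delta$ and $u^{2-\beta}B(u)=\eta\lambda$, condition (2) holds whenever

$$|\rho_t|\le c\,B(u)\,q\,1_{|z|\le\Lambda u}\quad\text{with $c$ small.} \tag{9}$$

## 4. Proofs of the lower bounds

We use Le Cam's two-point bound. If two models have $\mathrm{TV}\le1/2$ and their parameters are at distance $d$, then under one of them any estimator errs by at least $d/2$ with probability at least $1/4$.

### Theorem 1

Take $F^0=q$ and

$$\rho=cB(u)\,q\,1_{u<|z|\le\Lambda u},\qquad \rho'=c\sqrt{u^\beta/T}\,q\,1_{u<|z|\le\Lambda u}.$$

By (9) and Corollary 5, we get two members of $\mathcal K$ with $\mathrm{TV}\le o(1)+Cc\le1/2$ for small $c$. Their values of $\Phi$ differ by $c\big(B(u)+\sqrt{u^\beta/T}\big)q(f)$. ∎

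### Theorem 2(b)

Let $u=\Delta^{\alpha(\beta)}$ and $\delta=cu^\kappa=cB(u)$, with $c$ small. Put

$$e(z)=q(z)\big((u/|z|)^\delta-1\big).$$

Then $q+e=u^\delta|z|^{-1-\beta-\delta}$ is a stable Lévy density of index $\beta+\delta$, and $u^\delta\to1$. We compare $F^0=q$ with $F^1=q+e1_{|z|\le u}$.

The kernel $F^1$ has the form required in $\mathcal S(\beta+\delta)$, with $a^\pm=u^\delta$ and $R=-e1_{|z|>u}$. Indeed,

$$0\le R(z)\le\delta\log_+(|z|/u)\,q(z)\le C|z|^\kappa q(z),$$

so $[R]_r\le Cr^{\kappa(\beta)-\beta}\le Cr^{\kappa(\beta+\delta)-\beta-\delta}$.

Fix a large $M$ and let $\rho=e1_{\Delta^M<|z|\le u}$. On this range $\delta\log(u/|z|)\to0$ uniformly. Hence, for small $\Delta$,

$$0\le\rho/q\le2\delta\log(u/|z|)\le\min\{c_0,\ 2c\,\eta\Delta/z^2\},\qquad \int z^2\rho\le C\delta u^{2-\beta}=Cc\,\eta\lambda .$$

So (2) holds. Corollary 5 with $\rho'=0$ gives processes with kernels $q$ and $q+\rho$ and with $\mathrm{TV}\to0$.

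Add to the second process an independent symmetric Lévy process with Lévy density $e1_{|z|\le\Delta^M}\ge0$. Its kernel becomes $F^1$. Given all Poisson measures, the increments are independent Gaussians with variances at least $\Delta$. Shifting one of them by $\zeta$ costs at most $|\zeta|/\sqrt\Delta$ in total variation. By the Cauchy–Schwarz inequality, the total cost is at most

$$n\Big(\int_{|z|\le\Delta^M}z^2e(z)\,dz\Big)^{1/2},$$

which tends to zero for large $M$. This proves (b).

Finally, let $\kappa=\beta/2$. To make the second jump measure exactly stable, use $\rho'=e1_{u<|z|\le1}$ in Corollary 5. This costs little, since

$$\int\rho'^2/q\le\delta^2\int_{|z|>u}\log^2(|z|/u)\,q=C\delta^2u^{-\beta}=Cc^2 .$$

Then delete each jump with $|z|>1$ independently with probability $1-(u/|z|)^\delta$, leaving $\sigma$ unchanged. The expected number of deletions is $O(\delta\log(1/u))=o(1)$. The resulting kernel is $q+e$, and $\mathrm{TV}\le1/2$ for small $c$. ∎

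### Theorem 3(b)

Note that $h^*\le h(1)\le1$. Let $d=ch^*$, $\theta_0=\frac12$ and $\theta_1=\frac12+d$. Define

$$\phi_0(y)=(y-\theta_0)_+^w,\qquad \phi_1(y)=\phi_0(y)\wedge\big(2(y-\theta_1)_+\big)^w,\qquad g_j(y)=q\,\big(1+\phi_j(y)1_{u_0<|z|\le\Lambda}\big).$$

Since $\phi_j\ge(y-\theta_j)_+^w$, the kernel $g_j$ has a change at $\theta_j$ that is visible at every scale $u\ge u_0$. Since $w\ge H$ and $T\ge1$, both kernels satisfy the Hölder condition. Moreover,

$$|\phi_1-\phi_0|\le(2d)^w1_{[\theta_0,\theta_0+2d]}.$$

Let $u$ be the minimising scale. The first term of $h$ increases in $u$ and the second decreases. We split $g_1-g_0=\rho+\rho'$ according to two cases.

- If $B(u)^{1/w}<h^*$, then $u=u_0$ and $(h^*)^{2w+1}=u^\beta/T$. Take $\rho=0$.
- If $B(u)^{1/w}=h^*$, let $\rho$ be the part of $g_1-g_0$ on $|z|\le\Lambda u$. It satisfies (9). Either $u=1$ and $\rho'=0$, or $u<1$ and again $(h^*)^{2w+1}=u^\beta/T$.

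Whenever $\rho'\ne0$, we therefore have $\iint\rho'^2/q\le CTd^{2w+1}u^{-\beta}=Cc^{2w+1}$. Corollary 5 completes the proof. ∎

## 5. A sharp moment bound

Fix an integer $m\ge1+1/(2\iota)$, and let $\pi_j=(-1)^{j+1}\binom mj/j$. These weights satisfy $\sum_{j=1}^m\pi_jj^k=1_{k=1}$ for $1\le k\le m$. For a test function $f$ put

$$\xi_i=\sum_{j=1}^m\pi_j\,f\Big(\frac{X_{(i+j)\Delta}-X_{i\Delta}}u\Big),\qquad 0\le i\le n-m .$$

**Proposition 6.** *Let $u\in[\Delta^{1/2-\iota},1]$ and $\varsigma\ge0$. Suppose that, on the time span used by $\xi_{i_0},\dots,\xi_{i_0+N-1}$,*

$$|\Theta_t|_u\le L,\qquad \big\|(|\Theta_t-\Theta_s|_u-\varsigma)_+\big\|_{L^p}\le2L|t-s|^H .$$

*Put $\chi=0$ if $F$ is deterministic. Otherwise let $\chi$ be a deterministic bound for $u^\beta\|F_t((f')_u)\|$. Then*

$$E\Big\|\sum_{i=i_0}^{i_0+N-1}\xi_i-\int_{i_0\Delta}^{(i_0+N)\Delta}F_t(f_u)\,dt\Big\|\le C\sqrt{N\lambda}+CN\lambda\big(B(u)+\varsigma+\chi\sqrt\varepsilon\big).$$

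**Proof.** We use throughout that $\lambda\le\varepsilon\le1$ and $\varepsilon^{m-1}\le\Delta\le\lambda\wedge\eta$.

*Step 1: rescaling.* Fix $t=i\Delta$ and write $E_t$ for conditional expectation given $\mathcal F_t$. For $0\le r\le m$ put

$$Y_r=(X_{t+r\Delta}-X_t)/u,\qquad \Omega_r=|\Theta_{t+r\Delta}-\Theta_t|_u\le2L .$$

Let $\varphi$ be a bounded $C^2$ function with bounded derivatives, possibly $\mathcal F_t$-measurable. Itô's formula gives

$$E_t\varphi(Y_s)=\varphi(0)+\int_0^sE_t[\mathcal A_r\varphi(Y_r)]\,dr. \tag{10}$$

Here $\mathcal A_r=\mathcal D_r+\mathcal J_r$, where, with the characteristics evaluated at time $t+r\Delta$,

$$\mathcal D_r\varphi=\varepsilon u\Big(b-\int_{u<|z|\le1}z\,F(dz)\Big)\varphi'+\frac{\varepsilon\sigma^2}2\varphi'',$$

$$\mathcal J_r\varphi(x)=\Delta\int\Big[\varphi\Big(x+\frac zu\Big)-\varphi(x)-\frac zu\varphi'(x)1_{|z|\le u}\Big]F(dz).$$

As maps from $C_b^{k+2}$ to $C_b^k$, the operator $\mathcal D_r$ has norm $O(\varepsilon)$ and $\mathcal J_r$ has norm $O(\lambda)$. The differences $\mathcal D_r-\mathcal D_0$ and $\mathcal J_r-\mathcal J_0$ have norms $O(\varepsilon\Omega_r)$ and $O(\lambda\Omega_r)$.

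*Step 2: basic estimates.* We claim that

$$E(1\wedge Y_r^2)\le C\varepsilon,\qquad |E_t\sin Y_r|\le C\varepsilon,\qquad P(|Y_r|\ge1)\le C\lambda . \tag{11}$$

The first two follow from (10) with $\varphi(x)=x^2/(1+x^2)$ and $\varphi=\sin$. For the third, let $p_j=\sup_{r\le m}P(|Y_r|\ge j/m)$. Apply (10) to a smooth $\varphi\ge0$ that is $0$ on $|x|\le j/m$ and $1$ on $|x|\ge(j+1)/m$. Since $\mathcal D_r$ is a local operator, this gives $p_{j+1}\le C(\varepsilon p_j+\lambda)$. Hence $p_m\le C(\varepsilon^m+\lambda)\le C\lambda$.

Next, let $0\le U\le1$ be a random variable with $EU\le Ca$, where $a\ge\lambda$. Then

$$E[\Omega_rU]\le C(\eta+\varsigma)\,a . \tag{12}$$

Indeed, the left side is at most $Ca$. By Hölder's inequality it is also at most $C\varsigma a+C\Delta^Ha^{1-1/p}$, and $a^{-1/p}\le\lambda^{-1/p}$.

*Step 3: expansion with frozen characteristics.* Let $f^{[k]}=\mathcal A_0^kf$, and expand it into words in $\mathcal D_0$ and $\mathcal J_0$. Each word containing $\mathcal J_0$ is $O(\lambda\varepsilon^{k-1})$. The remaining word is $O(\varepsilon^k)$ and vanishes on $[-1,1]$. The same reasoning applies with an extra factor $\mathcal A_r-\mathcal A_0$. Thus, for $k\ge1$,

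$$\|f^{[k]}(x)\|\le C\varepsilon^{k-1}(\lambda+\varepsilon1_{|x|\ge1}),\qquad \|(\mathcal A_r-\mathcal A_0)f^{[k]}(x)\|\le C\Omega_r\varepsilon^{k}(\lambda+\varepsilon1_{|x|\ge1}).$$

Call a term *negligible* if its $L^1$ norm is $O(\lambda(B(u)+\varsigma))$. By (11) and (12), the following terms are negligible:

- $f^{[m+1]}(Y_r)$;
- $(\mathcal A_r-\mathcal A_0)f^{[k]}(Y_r)$ for $1\le k\le m$;
- $(\mathcal D_r-\mathcal D_0)f(Y_r)$, which is bounded by $C\varepsilon\Omega_r1_{|Y_r|\ge1}$.

Apply (10) successively to $f,f^{[1]},\dots,f^{[m]}$. With $\psi_r=(\mathcal J_r-\mathcal J_0)f$, we get, up to negligible terms,

$$E_tf(Y_j)=\sum_{k=1}^m\frac{j^k}{k!}f^{[k]}(0)+\int_0^jE_t\psi_r(Y_r)\,dr . \tag{13}$$

*Step 4: the last term of (13).* Since $\|\psi_r\|_{C^2_b}\le C\lambda\Omega_r$,

$$\psi_r(Y_r)=\psi_r(0)+\psi_r'(0)\sin Y_r+O\big(\lambda\Omega_r(1\wedge Y_r^2)\big).$$

The remainder is negligible by (12) with $a=\varepsilon$. As $f$ vanishes near zero,

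$$f^{[1]}(0)+\psi_r(0)=\Delta F_{t+r\Delta}(f_u),\qquad \psi_r'(0)=\Delta(F_{t+r\Delta}-F_t)((f')_u).$$

If $F$ is deterministic, then so is $\psi_r'(0)$, and its norm is at most $C\lambda E\Omega_r\le C\lambda(\eta+\varsigma)$. By (11), $E_t[\psi_r'(0)\sin Y_r]$ is then negligible. In general, its $L^1$ norm is at most $2\lambda\chi E|\sin Y_r|\le C\lambda\chi\sqrt\varepsilon$.

The weights $\pi_j$ cancel the terms with $k\ge2$ in (13). Therefore the variables

$$\zeta_i=\xi_i-\sum_j\pi_j\int_{i\Delta}^{(i+j)\Delta}F_s(f_u)\,ds$$

satisfy $E\|E_{i\Delta}\zeta_i\|\le C\lambda\big(B(u)+\varsigma+\chi\sqrt\varepsilon\big)$.

*Step 5: summation.* By (11), $E\|\zeta_i\|^2\le C\lambda$. Along each residue class of $i$ modulo $m$, the variables $\zeta_i-E_{i\Delta}\zeta_i$ are martingale differences. Their total sum therefore has $L^2$ norm $O(\sqrt{N\lambda})$.

Finally, summing $\int_{i\Delta}^{(i+j)\Delta}F_s(f_u)ds$ over $i$ gives $j\int_{i_0\Delta}^{(i_0+N)\Delta}F_s(f_u)ds+O(\lambda)$. Since $\sum_jj\pi_j=1$ and $\lambda\le\sqrt{N\lambda}$, the proposition follows. ∎

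## 6. Proofs of the upper bounds

Write $S(f)=\sum_{i=0}^{n-m}\xi_i$.

### Theorem 1

Take $\hat\Phi=u^\beta S(f)/T=S(f)/(n\lambda)$. Apply Proposition 6 with $\varsigma=\chi=0$. The omitted final sampling intervals contribute $O(1/n)$, and $1/n\le(n\lambda)^{-1/2}=\sqrt{u^\beta/T}$. ∎

### Theorem 2(a)

Here $F$ is random and asymmetric, so the term $\chi\sqrt\varepsilon$ appears. It would limit the usual ratio of two jump counts to a slower rate. We remove it by using three thresholds.

*Checking the hypotheses.* Since $\beta<2$ and $\kappa<1$, summing over $r=2^ku\le1$ with $k\ge0$ gives

$$u\int_{u<|z|\le1}|z|\,|R_t|(dz)\le2u\sum_r r[R_t]_r\le Cu\sum_r r^{\kappa-1}\le Cu^\kappa .$$

Also $u^\beta[R_t]_u+u|b_t|\le Cu^\kappa$. So Proposition 6 applies on $\mathcal S(\beta)$, with a larger $L$ and with $\varsigma=Cu^\kappa$. All constants are uniform in $\beta\in\mathcal B$. Choose $\iota<\min\{\frac14,\frac12-\max_{\mathcal B}\alpha\}$.

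*A deterministic scale.* Let $u\to0$ with $u\ge\Delta^{1/2-\iota}$. Fix a real, even, nonzero test function $f\ge0$. Put

$$S_\tau=S(f(\cdot/\tau))\quad(\tau=1,2,4),\qquad x=2^{-\beta},\qquad A=\int_0^1(a_t^++a_t^-)\,dt\int_0^\infty fq .$$

On $E_L$, the variable $A$ is bounded away from zero. Proposition 6 with $\chi=O(1)$ gives

$$u^\beta S_\tau=A\tau^{-\beta}+O_{L^1}(u^\kappa+\sqrt\varepsilon). \tag{14}$$

Consider the observable quadratic polynomial

$$Q(y)=S_4-\tfrac32yS_2+\tfrac12y^2S_1 .$$

By (14), the coefficients of $u^\beta Q$ differ by $o_P(1)$ from those of $\frac A2(y-x)(y-2x)$. So on $E_L$, outside an event of vanishing probability, $Q$ has real roots $\hat x=x+o_P(1)$ and $\hat x'=2x+o_P(1)$. Define $\hat\beta(u)$ as the projection of $-\log_2\hat x$ onto $\mathcal B$, where $\hat x$ is the smaller root. If this is undefined, take any point of $\mathcal B$.

Now $Q(x)=S(f^*)$, where $f^*=f(\cdot/4)-\frac32xf(\cdot/2)+\frac12x^2f$. By scaling,

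$$\int_0^\infty f^*q=x^2\big(1-\tfrac32+\tfrac12\big)\int_0^\infty fq=0,$$

$$\int_0^\infty (f^*)'q=x^2\big(\tfrac14-\tfrac34+\tfrac12\big)\int_0^\infty f'q=0 .$$

The same holds on the negative half-line. Hence only $R_t$ contributes to $F_t(f^*_u)$ and to $F_t(((f^*)')_u)$, and both are $O(u^{\kappa-\beta})$. Proposition 6, now with $\chi=O(u^\kappa)$, gives

$$E|u^\beta Q(x)|\le C\big(u^\kappa+B(u)\big).$$

Since $Q(x)=\frac12S_1(x-\hat x)(x-\hat x')$, we conclude that, on $E_L$ and uniformly over the class,

$$\hat\beta(u)-\beta=O_P\big(u^\kappa+B(u)\big). \tag{15}$$

*Choosing the scale.* Let $\tilde\beta=\hat\beta(\Delta^{1/4})$. Let $\hat u$ be the largest integer power of $2$ not exceeding $\Delta^{\alpha(\tilde\beta)}$, and set $\hat\beta=\hat\beta(\hat u)$.

By (15), $\tilde\beta$ converges at a polynomial rate, and $\alpha$ is Lipschitz on $\mathcal B$. So on $E_L$, outside an event of vanishing probability, $\hat u$ lies in $[\frac14\Delta^{\alpha(\beta)},2\Delta^{\alpha(\beta)}]$. This interval contains at most four powers of $2$. At each of them, the bound (15) is $O_P(\delta_n(\beta))$. A union bound completes the proof. ∎

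### Theorem 3(a)

Write $h=h(u)\le1$. Then $1/n\le u^\beta/T\le h^{2w+1}\le h$. We may assume $h\le r_0/(4m)$, since otherwise the claimed bound exceeds one for large $C$. In particular, $m/n\le r_0/4$. Put

$$Z(y)=\frac{u^\beta}T\sum_{0\le i<ny,\ i\le n-m}\xi_i,\qquad Z_r(y)=Z(y)-Z(y-r)-4rZ(\tfrac14).$$

Apply Proposition 6 to the windows $[y-r,y]$ and $[0,\frac14]$ in rescaled time. For $h\le r\le y\le\theta+r_0/2$, this gives

$$E\Big\|Z_r(y)-u^\beta\int_{y-r}^y(g(s)-g(0))(f_u)\,ds\Big\|\le C\Big(\sqrt{\frac{ru^\beta}T}+rB(u)+\frac1n\Big)\le Crh^w . \tag{16}$$

*The estimator.* Use the levels $r=r_1,r_1/2,r_1/4,\dots$ with $r_1=r_0/4$, as long as $r\ge h$. Call a grid point $y\in\{r,2r,\dots\}\cap(0,1]$ *active* at level $r$ if $\|Z_r(y)\|>\ell r^{w+1}/4$.

- Let $\hat\theta_{r_1}$ be the first active point at level $r_1$, or $\frac12$ if there is none.
- At each later level, let $\hat\theta_r$ be the first active point within distance $4r$ of $\hat\theta_{2r}$, or $\hat\theta_{2r}$ if there is none.

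The output $\hat\theta$ is the value at the last level.

*Analysis.* Call a grid point $y\le\theta+2r$ *accurate* if the norm inside the expectation in (16) is less than $\ell r^{w+1}/4$. By Markov's inequality, this fails with probability at most $C(h/r)^w$.

An accurate point $y\le\theta$ is inactive. There are exactly two grid points in $(\theta,\theta+2r]$. By (1), the integral terms in (16) at these two points sum to a vector of norm at least $\ell r^{w+1}$. So if both points are accurate, at least one is active.

It follows that $\hat\theta_{r_1}\in(\theta,\theta+2r_1]$, except with probability at most $Cr_1^{-1}(h/r_1)^w$. Suppose next that $\hat\theta_{2r}\in(\theta,\theta+4r]$. If the six grid points in $(\theta-4r,\theta+2r]$ are accurate, then $\hat\theta_r\in(\theta,\theta+2r]$. By induction, this inclusion holds at a given level $r$, except with probability at most

$$Ch^wr_0^{-w-1}+C\sum_{k\ge0}\big(h/(2^kr)\big)^w\le Ch^wr_0^{-w-1}+C(h/r)^w .$$

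All later levels together move the estimate by at most $4r$. So on this event, $|\hat\theta-\theta|\le6r$.

For $K\ge12$, take the largest level with $6r\le Kh$. Either it is $r_1$, and only the first error term occurs, or $r>Kh/12$. Both cases give the claim. For $K<12$ the claim is trivial. ∎

## 7. Scope

The rates are exact up to constants, which we have not optimised. The estimator of $\beta$ uses the class parameters $H,p,\gamma$, and the change-point estimator uses $\beta,H,p,w,\ell$. Adaptation to these parameters is not addressed.

We bound the drift and volatility almost surely, as in [1] after localisation, whereas [5] bounds their moments. We also keep $u$ polynomially above $\sqrt\Delta$. For this reason, the logarithmic factors in the smooth regime $H\ge\frac\kappa2+\frac{2-\beta}{2p}$ are not determined here.

## References

1. Y. Aït-Sahalia and J. Jacod. Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* 37 (2009), 2202–2244.
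2. Y. Aït-Sahalia and J. Jacod. Identifying the successive Blumenthal–Getoor indices of a discretely observed process. *Ann. Statist.* 40 (2012).
3. A. D. Bull. Near-optimal estimation of jump activity in semimartingales. *Ann. Statist.* 44 (2016), 58–86.
4. M. Hoffmann and H. Dette. On detecting changes in the jumps of arbitrary size of a time-continuous stochastic process. arXiv:1802.08658.
5. M. Hoffmann, M. Vetter and H. Dette. Nonparametric inference of gradual changes in the jump behaviour of time-continuous processes. arXiv:1704.04040.
6. J. Jacod and M. Reiß. A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42 (2014), 1131–1144.
7. B.-Y. Jing, X.-B. Kong, Z. Liu and P. Mykland. On the jump activity index for semimartingales. *J. Econometrics* 166 (2012).
8. F. Mies. Rate-optimal estimation of the Blumenthal–Getoor index of a Lévy process. arXiv:1906.08062.
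9. M. Raimondo. Minimax estimation of sharp change points. *Ann. Statist.* 26 (1998).
10. M. Reiß. Testing the characteristics of a Lévy process. *Stochastic Process. Appl.* 123 (2013).
11. *Volatility of volatility and leverage under infinite-variation jumps: a square-root law.* Preprint, arXiv:2612.00542 (2026).
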